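\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{observation}{Observation}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\circplus}{\mathbin{\mathring{+}}}
\newcommand{\AINT}{A_{\rm INT}}

\begin{document}

\title{Rational Polygons: Odd Plane Coverings by Halving Periods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pinchasi and Rabinovich proved that every rational polygon has a family of
translates covering almost every point of the plane an odd number of times,
with an explicit bound on the density. It follows that the odd compression
ratio of the polygon is positive.

We give a short proof of their theorem, with the same bound. It repeats a single
operation: adding to a periodic set, modulo $2$, its shift by half a period.
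A greedy choice of the shifts also makes the bound linear, rather than
exponential, in the number of edge directions.
\end{abstract}

\section{Introduction}

This note concerns the following question.

{\em Place an odd number of translates of a compact set $P$ in the plane, and keep
the points that are covered an odd number of times. What fraction of the area of
$P$ is sure to remain?}

The infimum of this fraction is the {\em odd compression ratio}
$\alpha^\circ(P)$. Rabinovich noticed that it equals $1$ for a square
(see~\cite{PR17}), and Pinchasi~\cite{P14} showed that it equals $\frac12$ for a
triangle. Oren, Pak and Pinchasi~\cite{OPP16} proved that it is positive for
finite unions of grid cells, but can vanish for a union of two suitably placed
squares. For the disc its positivity is open; see
Steinerberger~\cite{S26} for recent examples.

Pinchasi and Rabinovich~\cite[Theorem~7.1]{PR17} settled the case of rational
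polygons. Let $\AINT(P)$ be the least area of an integer polygon affinely
equivalent to $P$. They showed that if the edges of $P$ have $k$ directions, then
the plane has an odd cover by translates of $P$ of density at most
$2^{k-1}\AINT(P)$, and deduced that $\alpha^\circ(P)$ is at least the reciprocal
of this number. Their construction has three parts. A theorem on stable
$\Z_2$-weightings of $\Z^d$ selects a set of integer translates. A count of
lattice points on the edges identifies the sum of these translates modulo $2$
with a sum of stripe patterns. An induction over generalized sums of stripe
patterns then produces the whole plane.

Here we prove the same theorem by repeating one operation. If $2u$ is a period of
a set $X$ and $u$ is not, then the symmetric difference of $X$ and $X+u$ is
nonempty and has period $u$. Starting from disjoint translates of $P$, we first
use this operation to make all integer vectors periods. At that point the
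boundary consists of full lines. We then use it with $u$ parallel to these lines,
and each use erases a direction. A nonempty set with no boundary is the plane.

Several ingredients are borrowed. The passage from odd covers to $\alpha^\circ$
comes from~\cite{OPP16,PR17}. Cancelling stripes by shifting them along
themselves, and following parities across lattice segments, both appear
in~\cite{PR17}; cancellation of parallel edges also underlies Bolle's
criterion for multiple lattice tilings~\cite{B94}. Our first step is the usual
proof that a finite abelian $2$-group acting on a nonzero vector space over $\Z_2$
fixes a nonzero vector (cf.~\cite[\S8.3]{Se77}). The new point is to read each
shift off the periods of the current set. The set then cannot vanish, so we never
need to compute it, and parallel edges need no special treatment.

The proof is in Sections~\ref{sec:lemma}--\ref{sec:main} and uses no outside
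results. Section~\ref{sec:linear}, which is not needed for it, improves $2^{k-1}$
to $4k/3$.

\section{Preliminaries}

\subsection{Sums and Boundaries Modulo 2}

We write $A(\cdot)$ for area and $\oplus$ for symmetric difference. Two regions
that differ by a set of measure $0$ are regarded as equal; in particular, a
nonempty region has positive area. A {\em period} of a region $X$ is a vector $u$
with $X+u=X$. Lattices have rank $2$, and a nonzero vector $v$ of a lattice
$\Lambda$ is {\em primitive} if $\Lambda\cap\R v=\Z v$.

A set of vectors $Z$ is {\em periodic} if it is a finite union of cosets of a
lattice. For a bounded region $Y$ and a finite or periodic $Z$, put, as
in~\cite{PR17},
\[
Y\circplus Z ~=~ \bigoplus_{z\in Z}\,(Y+z)\,.
\]
This is the set of points lying in an odd number of the translates $Y+z$. The sum
is locally finite, so its terms may be rearranged freely. In this notation,
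$\alpha^\circ(P)$ is the infimum of $A(P\circplus K)/A(P)$ over the finite sets
$K$ of odd size.

Let $X=\bigoplus_i X_i$ be a locally finite sum of polygons. Its {\em boundary}
$\partial X$ is the union of the segments that have $X$ on exactly one side.
In boundaries we disregard discrete sets of points. A point crossing a segment at
a generic place enters or leaves $X$ exactly when it enters or leaves an odd
number of the $X_i$. Hence
\begin{equation}\label{eq:boundary}
\partial X ~=~ \bigoplus_i \partial X_i\,.
\end{equation}
Joining points by generic paths also shows that $\partial X=\emptyset$ only if
$X=\emptyset$ or $X=\R^2$.

\subsection{Odd Covers and Their Densities}

Let $Z$ be the union of $m$ distinct cosets of a lattice $\Gamma$, and let
$\delta(Z)=m/\det\Gamma$ be its number of points per unit area. For a bounded
measurable $Y$, the {\em degree} of a point is the number of translates $Y+z$,
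$z\in Z$, containing it. The degree is bounded and $\Gamma$-periodic, and its
integral over a fundamental domain of $\Gamma$ is $mA(Y)$. Its average over large
squares therefore tends to
\[
\delta(Z)\,A(Y)\,,
\]
the {\em density} of the family $\{Y+z\}_{z\in Z}$. The family is an
{\em odd cover} if $Y\circplus Z=\R^2$. Non-singular affine maps preserve odd
covers, densities and $\alpha^\circ$.

\section{The Odd Cover Lemma for Periodic Covers}
\label{sec:lemma}

We need only the periodic case of~\cite[Lemma~3.1]{PR17}, which goes back
to~\cite{OPP16}. The argument is theirs.

\begin{lemma}\label{lemma:cover}
If $Z$ is periodic and $\{P+z\}_{z\in Z}$ is an odd cover of density $\rho$, then
$\alpha^\circ(P)\ge\rho^{-1}$.
\end{lemma}

\begin{proof}
Let $|K|$ be odd and let $Y=P\circplus K$. Then
\[
Y\circplus Z ~=~ \bigoplus_{a\in K}\big((P\circplus Z)+a\big)
~=~ \bigoplus_{a\in K}\R^2 ~=~ \R^2 .
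\]
So the translates $Y+z$ cover almost every point, and $\delta(Z)A(Y)\ge1$.
Dividing by $\rho=\delta(Z)A(P)$ gives $A(Y)/A(P)\ge\rho^{-1}$.
\end{proof}

\section{Two Facts About Periods}

In this section $P$ is a polygon, $Z$ is periodic, and $X=P\circplus Z$. To
{\em double along} a vector $u$ is to replace $Z$ by $Z\oplus(Z+u)$. The new set
is periodic, $\delta(Z)$ is at most doubled, and $X$ is replaced by
$X\oplus(X+u)$.

\begin{observation}\label{obs:double}
Suppose that $2u$ is a period of $X$ and $u$ is not. Then $X'=X\oplus(X+u)$ is
nonempty, and its periods include $u$ and all the periods of $X$.
\end{observation}

\begin{proof}
It is nonempty because $X+u\ne X$. A period of $X$ preserves both summands, and
the shift by $u$ interchanges them.
\end{proof}

A {\em pencil} of a lattice $\Lambda$ is a set $\Lambda+\R v$ with $v$ primitive
in $\Lambda$. It is a union of equally spaced parallel lines, one of which passes
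through the origin.

\begin{lemma}\label{lemma:pencils}
Let $\Lambda$ be a lattice of periods of $X$ that contains $Z$ and the vertices of
$P$. Then $\partial X$ is a union of pencils of $\Lambda$, each parallel to an
edge of $P$. The number of these pencils is not $1$.
\end{lemma}

\begin{proof}
By~(\ref{eq:boundary}), $\partial X$ is the sum modulo $2$ of the edges of the
polygons $P+z$, and these edges have their endpoints in $\Lambda$. Fix an edge
direction, and a primitive $v\in\Lambda$ in this direction. The part of
$\partial X$ parallel to $v$ is then made of segments $[p,p+v]$ with
$p\in\Lambda$. Any two segments of this form differ by a period of $X$, so
$\partial X$ contains all of them or none. Together they form the pencil
$\Lambda+\R v$.

If $\partial X$ were a single pencil, $X$ would consist of every second stripe
between its lines. A vector of $\Lambda$ taking one line to the next would then
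take $X$ to its complement, and would not be a period.
\end{proof}

\section{The Main Theorem}
\label{sec:main}

\begin{theorem}[Pinchasi and Rabinovich]\label{theorem:main}
Let $P$ be a rational polygon whose edges have $k$ distinct directions. Then the
plane has a periodic odd cover by translates of $P$, of bounded degree and of
density at most $2^{k-1}\AINT(P)$. Consequently,
$\alpha^\circ(P)\ge 2^{-(k-1)}\AINT(P)^{-1}$.
\end{theorem}

\begin{proof}
After an affine map, $P$ has integer vertices and area $\AINT(P)$. In view of
Lemma~\ref{lemma:cover}, it suffices to find a periodic $Z$ with
$P\circplus Z=\R^2$ and $\delta(Z)\le2^{k-1}$. We build $Z$ by doublings, and $X$
always denotes $P\circplus Z$ for the current $Z$. Every doubling will be as in
Observation~\ref{obs:double}, so $X$ never becomes empty and never loses a period.

\medskip\noindent
{\bf Step 1: making the integer vectors periods.}
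Let $N$ be a power of $2$ larger than the diameter of $P$, and start with
$Z=N\Z^2$. The translates of $P$ are disjoint, so $X$ is nonempty. Let $u$ run
through
\[
(N/2,0),\ (0,N/2),\ (N/4,0),\ (0,N/4),\ \ldots,\ (1,0),\ (0,1)\,.
\]
When $u$ is reached, $2u$ is already a period of $X$. If $u$ is not a period,
double along it, which makes it one. At the end $Z\subseteq\Z^2$, so
$\delta(Z)\le1$, and
\begin{equation}\tag{$*$}
\mbox{$X$ has a lattice of periods that contains $\Z^2$ and $Z$.}
\end{equation}

\noindent
{\bf Step 2: erasing the boundary.}
Suppose that $(*)$ holds and $X\ne\R^2$. Then $\partial X\neq\emptyset$, so by
Lemma~\ref{lemma:pencils} it is a union of at least two pencils. A period of $X$
maps each pencil to itself, and hence lies in their intersection, which is
discrete. So the group $\Lambda$ of {\em all} periods of $X$ is a lattice.

Take a primitive $v\in\Lambda$ parallel to one of the pencils, and double along
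$u=v/2$, which is not a period. Property $(*)$ persists, with the lattice
$\Lambda\cup(\Lambda+u)$. The new boundary is $\partial X\oplus(\partial X+u)$. It
has no new directions, and the pencil parallel to $u$ has cancelled, since the
shift maps it to itself. Thus the number of pencils has decreased.

Repeat Step~2 until $X=\R^2$. By Lemma~\ref{lemma:pencils}, the number of pencils
is at most $k$ at the start and is never $1$. So Step~2 is performed at most $k-1$
times, and the final $Z$ has $\delta(Z)\le2^{k-1}$.
\end{proof}

For example, take the triangle with vertices $(0,0)$, $(1,0)$, $(0,1)$. Step~1
gives $Z=\Z^2$, and doubling along $(\frac12,0)$ and $(0,\frac12)$ gives
$Z=\frac12\Z^2$. This is the odd cover of density $2$ described in~\cite{PR17}.

All we have used about $P$ is that it is compact, has positive area, and is
bounded by finitely many segments with rational endpoints. So, as in~\cite{PR17},
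it may be disconnected or have holes.

\section{A Linear Bound}
\label{sec:linear}

In Step~2 any pencil could be chosen. A greedy choice erases many pencils at once.

\begin{theorem}\label{theorem:linear}
Theorem~\ref{theorem:main} holds with $4k/3$ in place of $2^{k-1}$.
\end{theorem}

\begin{proof}
Consider a round of Step~2, and apply Lemma~\ref{lemma:pencils} to the lattice
$\Lambda$ of all periods. Each pencil $\Lambda+\R w$ of $\partial X$, with $w$
primitive, has a {\em class}: the image of $w$ among the three nonzero elements of
$\Lambda/2\Lambda$. Choose $v$ from a pencil of the most frequent class, and
double along $u=v/2$.

Write a pencil $\Lambda+\R w$ as $\{x\mid\ell(x)\in\Z\}$, where $\ell$ is linear,
$\ell(w)=0$ and $\ell(\Lambda)=\Z$. The pencil determines $\ell$ up to sign. For
$x\in\Lambda$,
\begin{equation}\label{eq:class}
\mbox{$\ell(x)$ is even}\quad\Longleftrightarrow\quad
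x\equiv0 \mbox{~ or ~} x\equiv w \pmod{2\Lambda}.
\end{equation}
If $w\equiv v$, then $\ell(u)$ is an integer and the pencil cancels. Otherwise
$2\ell(u)$ is odd and the pencil becomes $\{x\mid2\ell(x)\in\Z\}$. In particular,
the first round erases at least a third of the pencils.

In the following round, if there is one, the old $u$ belongs to the new period
lattice. The pencils are now given by the functions $2\ell$, all of which are odd
at $u$. By~(\ref{eq:class}) for the new lattice, the class of $u$ is nonzero and is
not the class of any pencil. So at most two classes occur, and every round after
the first erases at least half of the pencils.

Let $t$ be the number of rounds, so that finally $\delta(Z)\le2^t$. If $t\ge2$,
the last round starts with at least $2$ and at most $\frac{2k}{3}\cdot2^{-(t-2)}$
pencils, whence $2^t\le4k/3$. If $t\le1$, the same bound holds because $k\ge2$.
\end{proof}

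For a triangle, $k=3$ and $\AINT(P)=\frac12$, so Theorem~\ref{theorem:linear}
gives $\alpha^\circ(P)\ge\frac12$. This is the exact value~\cite{P14}, so the
coefficient $4/3$ cannot be replaced by a smaller one valid for all $k$.

\end{document}
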